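# Strong approximation for the empirical process of intermittent maps beyond summable correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a strong approximation for the empirical process of an expanding map of the interval with a neutral fixed point, for every value $\gamma\in\,]0,1[$ of the parameter, and hence also when the correlations are not summable. The approximating process is a time-changed Lévy process. Up to logarithms, the error is the square root of the size of the empirical process. For $\gamma\ge 1/2$ we deduce the limit law of the Kolmogorov–Smirnov statistic, an integral test, and a one-sided law of the iterated logarithm. At the boundary $\gamma=1/2$ the empirical process is described by a Brownian sheet in a logarithmic scale, and the functional law of the iterated logarithm holds once a single stretch of the orbit is deleted.

*MSC:* 60F17, 60G10, 37E05. *Keywords:* strong approximation, empirical process, Lévy process, intermittent maps, long-range dependence.

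## 1. Introduction

Let $T$ be a map of $[0,1]$ preserving a probability $\nu$ with distribution function $F$. Its empirical process is
$$R(s,t)=\sum_{1\le k\le t}\big(\mathbf 1_{T^k\le s}-F(s)\big),\qquad s\in[0,1],\ t\in\mathbb R .\tag{1.1}$$
For independent observations, Komlós, Major and Tusnády (1975) approximated the empirical process by a Kiefer process with error $O(\ln^2n)$. Berkes and Philipp (1977) obtained a Kiefer approximation for functions of strongly mixing sequences.

Dedecker, Merlevède and Rio (2013) reached the error $O(n^{1/2-\varepsilon})$ when suitable dependence coefficients are $O(n^{-1-\delta})$. They also treated expanding maps with a neutral fixed point, $T(x)-x\asymp x^{1+\gamma}$, for $\gamma<1/2$, and observed that such an approximation is impossible at $\gamma=1/2$. For one Hölder observable of the map of Liverani, Saussol and Vaienti (1999), called the LSV map below, Cuny, Dedecker, Korepanov and Merlevède (2020) showed that the best Gaussian error for $\gamma<1/2$ is $n^\gamma$ up to logarithms. See Bunimovich and Su (2026) for indicator observables of slowly mixing hyperbolic systems.

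Much less is known for $1/2\le\gamma<1$, where the correlations are not summable. Gouëzel (2004) found the limit laws of Birkhoff sums, and Melbourne and Zweimüller (2015) proved a functional version in the stable case. Dedecker, Gouëzel and Merlevède (2010) gave almost sure upper bounds for one observable. Coates and Schindler (2026) study the almost sure behavior of empirical measures at the other end of the range, $\gamma=1$.

For the empirical process of the LSV map, Dedecker (2010) identified the finite-dimensional limits at $\gamma=1/2$, and Dedecker, Dehling and Taqqu (2015) proved convergence in $\mathbb L^2([0,1])$ for $\gamma\ge1/2$. The limit is a single random variable multiplied by $(1-F(s))\mathbf 1_{s>0}$. It is discontinuous at $0$, and these results do not determine the behavior of $\sup_s|R(s,n)|$. To our knowledge, neither the limit law of this supremum nor any strong approximation of (1.1) was available in this range.

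In this paper we prove a strong approximation for all $\gamma\in\,]0,1[$, without assuming that $T$ is Markov. We construct a Lévy process, and an explicit time change $Z$ of it, such that
$$\max_{k\le n}\ \sup_{s\in[0,1]}|R(s,k)-Z(s,k)|=O\big(n^{\max(1/4,\gamma/2)}(\ln n)^C\big)\quad\text{almost surely}.\tag{1.2}$$
The error is always polynomially smaller than $\sqrt n$, although $R$ has size $n^\gamma$ when $\gamma>1/2$. For $1/4<\gamma<1/2$ it is smaller than the error of any Kiefer approximation.

From (1.2) we obtain the behavior of $R$ in the supremum norm for $\gamma\ge1/2$. The discontinuity at $0$ hides a second limit process, which lives on a shrinking neighborhood of the fixed point and carries the supremum. For $\gamma=1/2$, with an explicit constant $\kappa$ and a standard Brownian motion $\mathsf B$,
$$\frac{\sup_s|R(s,n)|}{\sqrt{\kappa n\ln n}}\ \Longrightarrow\ \sup_{0\le\theta\le1}|\mathsf B(\theta)|,\qquad \liminf_{n\to\infty}\frac{\inf_sR(s,n)}{\sqrt{2\kappa n\ln n\ln\ln n}}=-1\quad\text{a.s.}$$
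We also find what replaces Finkelstein's functional law at this boundary, and we prove analogous results for $\gamma>1/2$.

Let us describe the proof of (1.2). The orbit is cut into excursions, each containing at most one laminar phase near $0$. Treating these excursions as independent is the heuristic behind the model of Gaspard and Wang (1988). They are not independent, but read backward they form a Markov chain. We correct each excursion by a bounded coboundary, as in Gordin (1969), and we drive the chain by a Poisson process of independent excursions.

Long excursions are used in their order of arrival, by a clock adapted to their conditional intensity. Short excursions are kept in stacks, and the chain takes one attached to a state close to its own. Stacks for finite chains go back at least to Billingsley (1961), and Popov and Teixeira (2015) use a related coupling. Our stacks are arranged in dyadic boxes of time and space, an idea taken from optimal matching [Ajtai, Komlós and Tusnády (1984), Kanoria (2021)]. The reversal of time is handled on dyadic blocks, as in Dedecker, Merlevède and Rio (2013). No Gaussian approximation is used.

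Section 2 states the strong approximation and Section 3 its consequences. The proofs are in Section 4, and the properties of the induced map are collected in the Appendix.

## 2. Strong approximation by a Lévy process for a class of intermittent maps

We work with the class of maps of Dedecker, Gouëzel and Merlevède (2010).

**Definition 2.1.** Let $\gamma\in\,]0,1[$. A map $T$ of $[0,1]$ is a *generalized Pomeau–Manneville (GPM) map* of parameter $\gamma$ if it has a dense orbit and there are points $0=y_0<\dots<y_d=1$ such that:

1. on each $]y_i,y_{i+1}[$, $T$ agrees with a $C^1$ map $T_i$ of $[y_i,y_{i+1}]$;
2. for $i\ge1$, $T_i$ is $C^2$ and $\inf|T_i'|>1$;
3. $T_0(0)=0$, $T_0'(0)=1$, $T_0$ is $C^2$ with $T_0'>1$ on $]0,y_1]$, and $T_0''(x)\sim cx^{\gamma-1}$ at $0$ for some $c>0$.

By Zweimüller (1998), $T$ has a unique absolutely continuous invariant probability $\nu$. It is ergodic, and its density $h$ satisfies $h(x)\asymp x^{-\gamma}$. We put $p=1/\gamma$ and $\alpha=(1+\gamma)/c$.

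Fix $z\in\,]0,y_1[$ so small that the image of each $T_i$, $i\ge1$, either contains $[0,Tz]$ or does not meet it. Let
$$Y=\,]z,1],\qquad v=T_0^{-1},\qquad z_k=v^kz,\qquad D_0=\,]z,Tz],\qquad D_k=v^kD_0 .$$
For $y\in Y$, let $\ell(y)=\min\{k\ge0:T^{k+1}y\in Y\}$ be the length of the laminar phase following $y$. The first return map and the occupation function of the excursion are
$$Gy=T^{\ell(y)+1}y,\qquad A_s(y)=\sum_{k=0}^{\ell(y)}\mathbf 1_{T^ky\le s}.$$
For a function $f$ on $Y$ we write $\nu(f)=\int_Yf\,d\nu$. Kac's formula gives $\nu(A_s)=F(s)$. Let $P$ be the Perron–Frobenius operator of $G$ with respect to $\nu_Y=\nu(\cdot\,|\,Y)$, and define
$$w=\frac{\mathbf 1_{D_0}}h\lim_{k\to\infty}\frac{(v^k)'}{|D_k|},\qquad \phi_s=\sum_{k\ge0}P^k\big(PA_s-F(s)w\big),\tag{2.1}$$
$$\xi_s=A_s-F(s)\,w\circ G+\phi_s-\phi_s\circ G .\tag{2.2}$$
The series is summed in the sense of Cesàro. By Lemmas A.1 and A.2 these objects exist, $\nu(w)=1$, $P\xi_s=0$, and $\xi_s-A_s$ is uniformly bounded.

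Let $\Pi$ be a Poisson process on $]0,\infty[\,\times Y$ with intensity $dt\,\nu(dy)$. The process
$$L(s,t)=F(s)\,t+\sum_{(t',y)\in\Pi,\ t'\le t}\xi_s(y)$$
has stationary independent increments in $t$. It models the number of visits to $[0,s]$, and $L(1,t)$ models the total number of iterations. Put $\tau_n=\inf\{t:L(1,t)\ge n\}$ and
$$Z(s,n)=\min\big\{L(s,\tau_n),\ L(s,\tau_n-)+n-L(1,\tau_n-)\big\}-nF(s).$$
The minimum expresses that, during a laminar phase, the visits to $[0,s]$ come first.

Here is our main result.

**Theorem 2.1.** *Let $T$ be a GPM map of parameter $\gamma\in\,]0,1[$, and let $\eta=\max(1/4,\gamma/2)$. On an extension of $([0,1],\nu)$ there is a Poisson process $\Pi$ as above such that, for some constant $C$, almost surely,*
$$\sup_s\big|R\big(s,L(1,t)\big)-\big(L(s,t)-F(s)L(1,t)\big)\big|=O\big(t^\eta(\ln t)^C\big),\tag{2.3}$$
$$\max_{k\le n}\ \sup_s|R(s,k)-Z(s,k)|=O\big(n^\eta(\ln n)^C\big).\tag{2.4}$$

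**Remark 2.1.** For $f$ of bounded variation, $\sum_{k\le n}(f\circ T^k-\int f\,d\nu)=-\int R(s,n)\,df(s)$ almost surely. So (2.4) is an almost sure invariance principle for all these observables at once, including the range of stable limits.

**Remark 2.2.** A Kiefer process cannot approximate $R$ with error $O(n^\gamma)$. Indeed, for every $K$, infinitely many laminar phases starting at a time $n$ last more than $Kn^\gamma$. Over $Kn^\gamma$ such steps $R(z,\cdot)$ grows linearly, while a Brownian motion moves by $O(n^{\gamma/2}\ln n)$. We do not claim that the exponent $\eta$ is optimal.

## 3. Limit theorems for the empirical process when the correlations are not summable

Let $\kappa=\lim_kk^p\nu(D_k)$, which exists and is positive by Lemma A.1. For the LSV map, $\kappa=h(1/2)\gamma^{-1/\gamma}/4$. Put
$$b_n=\begin{cases}\sqrt{2\kappa n\ln n\ln\ln n}&\text{if }\gamma=1/2,\\[2pt] (1-\gamma)^{-1}\big(\kappa\,\Gamma(2-p)\,n\big)^\gamma(\ln\ln n)^{1-\gamma}&\text{if }\gamma>1/2 .\end{cases}$$

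We begin with the boundary. For a function $f$ on $[0,1]^2$, define
$$J_nf(s,t)=(1-F(s))\,f(\theta_n(s),t),\qquad\theta_n(s)=\Big(1+\frac{\ln s}{\ln n}\Big)_+ .$$
Let $\mathcal K$ be the set of functions $f(\theta,t)=\int_0^\theta\!\int_0^tg$ with $\iint g^2\le1$. This is the unit ball of the reproducing kernel Hilbert space of the Brownian sheet. For a set $E$ of integers, let $R^E$ be the sum (1.1) without the terms $k\in E$.

**Theorem 3.1.** *Let $T$ be a GPM map of parameter $1/2$.*

1. *There are Brownian sheets $W_n$ such that, in probability,*
$$\sup_{(s,t)\in[0,1]^2}\Big|\frac{R(s,nt)}{\sqrt{\kappa n\ln n}}-J_nW_n(s,t)\Big|\to0 .$$
*In particular, $\sup_s|R(s,n)|/\sqrt{\kappa n\ln n}$ converges in law to $\sup_{[0,1]}|\mathsf B|$.*
2. *Almost surely there are sets $E_n$ of at most $\sqrt n\ln n$ consecutive integers such that*
$$\inf_{f\in\mathcal K}\ \sup_{(s,t)\in[0,1]^2}\big|b_n^{-1}R^{E_n}(s,nt)-J_nf(s,t)\big|\to0 .$$
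*Moreover, for each $f\in\mathcal K$, this supremum tends to $0$ along a subsequence on which $E_n$ is empty.*

For $\gamma>1/2$, let $\widetilde{\mathcal N}$ be a compensated Poisson measure on $]0,\infty[$ with intensity $\kappa px^{-p-1}dx$, and let
$$\mathcal Z(u)=\int(x-u)_+\,\widetilde{\mathcal N}(dx),\qquad u\in[0,\infty].$$
This process has continuous paths, and $\mathcal Z(0)$ is a totally skewed $p$-stable variable.

**Theorem 3.2.** *Let $T$ be a GPM map of parameter $\gamma\in\,]1/2,1[$. There are copies $\mathcal Z_n$ of $\mathcal Z$ such that, in probability,*
$$\sup_s\big|n^{-\gamma}R(s,n)-(1-F(s))\,\mathcal Z_n\big(\alpha(ns)^{-\gamma}\big)\big|\to0 .$$
*In particular, $n^{-\gamma}\sup_s|R(s,n)|$ converges in law to $\sup_u|\mathcal Z(u)|$.*

The almost sure behavior is different on the two sides.

**Theorem 3.3.** *Let $T$ be a GPM map of parameter $\gamma\in[1/2,1[$.*

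1. *Almost surely, $\liminf_n b_n^{-1}\inf_sR(s,n)=-1$.*
2. *Let $(c_n)$ be nondecreasing with $c_n\ge b_n$. Then $\limsup_nc_n^{-1}\sup_s|R(s,n)|$ is almost surely finite if $\sum c_n^{-p}<\infty$, and almost surely infinite otherwise.*

**Remark 3.1.** For $\gamma=1/2$, Dedecker, Merlevède and Rio (2013, Remark 3.2) note that $R(s,n)=o(\sqrt n(\ln n)^b)$ for each fixed $s$ and each $b>1/2$. Theorem 3.3 shows that this bound is uniform in $s$, and that the uniform bound fails for $b=1/2$. Since $\sum b_n^{-2}=\infty$, it also shows that the deletion in Theorem 3.1 is necessary. For independent summands, one-sided laws of the iterated logarithm were studied by Pruitt (1981), and the effect of deleting extreme terms by Kuelbs and Ledoux (1987).

## 4. Proofs

We write $a\ll b$ for $|a|\le Cb$, and $a\lesssim b$ for $|a|\le C b(\ln N)^C$, with constants independent of $s$ and $N$. The supremum over $s$ is denoted by $\|\cdot\|$. The variation of a function $f$ is $V(f)$, and $\|f\|_{BV}=\sup|f|+V(f)$. A bound holds *with overwhelming probability* (w.o.p.) if, for each fixed $A$ and suitable constants, it fails with probability $O(N^{-A})$. Polynomially many such bounds hold simultaneously w.o.p.

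We shall use the inequality of Freedman (1975). If a martingale $S_j$ has increments bounded by $b$ and predictable variation $\langle S\rangle_j$, then
$$\mathbb P\big(\exists j:\ |S_j|\ge x,\ \langle S\rangle_j\le a\big)\le2\exp\big(-x^2/(2a+2bx)\big).\tag{4.1}$$
The same bound holds for compensated Poisson integrals of functions bounded by $b$.

We also use the following notation from the Appendix. The inverse branches of $G$ are $v_a$, and $\ell_a$ is the value of $\ell$ on the range of $v_a$. We write
$$Pf=\sum_a\pi_a\,f\circ v_a,\qquad q_k=\sum_{\ell_a\ge k}\pi_a,\qquad H_k=\nu(\ell\ge k).$$
Finally, $u_s\in[0,\infty]$ is defined by $\nu((\ell-u_s)_+)=F(\min(s,z))$, and $\psi_s=\xi_s-(\ell-u_s)_+$ is uniformly bounded.

### 4.1. Proof of Theorem 2.1

A Markov chain with kernel $P$ satisfies $GX_j=X_{j-1}$, so it lists the excursions of an orbit in reverse order. For such a chain put
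$$\mathcal A_j(s)=\sum_{i=1}^jA_s(X_i),\qquad\omega_j=\sum_{i=1}^jw(X_{i-1}).$$
The main step is the following coupling on one block.

**Proposition 4.1.** *Let $N$ be a large power of $2$. Let $X_0$ have an absolutely continuous law on $Y$, and let $\Pi$ be independent of $X_0$. Using additional independent randomness, one can construct a Markov chain $(X_j)$ with kernel $P$ for which the following holds with probability $1-O(\ln^{-2}N)$. For every $J$ with $|\omega_J-N|\le\sup w$:*

1. *$\|\mathcal A_J-L(\cdot,N)\|\lesssim N^\eta$;*
2. *for every $t\in\,]0,N]$ there are $j\le j'\le\min(j+1,J)$ such that*
$$\|\mathcal A_j-L(\cdot,t-)\|+\|\mathcal A_{j'}-L(\cdot,t)\|\lesssim N^\eta .$$

#### 4.1.1. Construction of the coupling

Put
$$m=\lfloor N^{\gamma/2}\rfloor,\qquad H=H_m\asymp N^{-1/2},\qquad\sigma^2=\sum_{k\le m}k^{1-p}.$$
Then
$$m^2H\ll\sigma^2,\qquad \sqrt N\,mH\ll m\le N^\eta,\qquad N^{1/4}\sigma\lesssim N^\eta .\tag{4.2}$$

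*Long and short points.* For $x\in Y$, cut $]0,1[$ into consecutive intervals of lengths $\pi_a(x)$, in decreasing order of $\ell_a$. Let $a(x,u)$ be the index of the interval containing $u$. Thus $\ell_{a(x,u)}\ge k$ if and only if $u<q_k(x)$. The map $(x,u)\mapsto v_{a(x,u)}(x)$ sends $\nu(dx)\,du$ to $\nu$ on $Y$. We may therefore view $\Pi$ as the image of a Poisson process of points $(t,x,u)$ with intensity $dt\,\nu(dx)\,du$. We call $x$ the *label* of the point, $a(x,u)$ its *branch*, and $v_{a(x,u)}(x)$ its *value*.

A point is *long* if $u<Hw(x)$, and *short* otherwise. Long points arrive at rate $H$, independently of the short ones. The *mark* $u/(Hw(x))$ of a long point is uniform on $]0,1[$.

The branch of a short point with label $x$ has law $\pi^*_a(x)=\tilde\pi_a(x)/(1-Hw(x))$, where $\tilde\pi_a(x)$ is the length of $\{u\ge Hw(x):a(x,u)=a\}$. By (A.2), $\tilde\pi_a=\pi_a$ if $\ell_a<m-k_0$, and $\tilde\pi_a=0$ if $\ell_a\ge m+k_0$. There are boundedly many other indices. For these, $\tilde\pi_a=\max(f+\pi_a,Hw)-\max(f,Hw)$, where $f$ is the sum of the weights preceding $\pi_a$. Hence $\|\tilde\pi_a\|_{BV}\ll H$ by Lemma A.1(2).

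Let $\mu_s=\sum_a(\pi_a-\tilde\pi_a)\,\xi_s\circ v_a$. From these remarks and Lemma A.2,
$$\sum_a(1+\ell_a)^2\|\pi_a^*\|_{BV}\ll\sigma^2,\qquad\|\mu_s\|_{BV}\ll mH .\tag{4.3}$$
Since $P\xi_s=0$, the conditional mean of $\xi_s$ at a short point with label $x$ is $\mu^*_s(x)=-\mu_s(x)/(1-Hw(x))$. It satisfies $\|\mu_s^*\|_{BV}\ll mH$.

*Stacks.* Let $K=\ln^3N$ and $\lambda_l=2^{-l}\sqrt N$. Let $\bar l$ be the largest $l$ with $\lambda_l\ge2K$. For $0\le l\le\bar l$, cut $\{1,\dots,N\}$ into $2^l$ equal windows, and cut $Y$ into $2^l$ intervals of equal $\nu$-measure. A *box of level $l$* is the product of such a window and such an interval.

Number the short points $1,2,\dots$ in order of time, and let $\hat x_i$ and $\hat y_i$ be their labels and values. Give the points $i\le N$ independent random levels in $\{0,\dots,\bar l\}$, with
$$\mathbb P(\text{level}<l)=K/\lambda_l\qquad(1\le l\le\bar l).$$
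The points $i>N$ have level $0$. The *stack* of a box of level $l\ge1$ consists of the points $i$ of level $l$ such that $(i,\hat x_i)$ lies in the box. The stack of the box of level $0$ consists of all points of level $0$, and is infinite.

*The chain.* Start a clock at $t_0=0$. Suppose that $X_{j-1}=x$ and $t_{j-1}$ are known, with $j\le N$. Put $\bar w(x)=-H^{-1}\ln(1-Hw(x))$.

- Suppose that $]t_{j-1},t_{j-1}+\bar w(x)]$ contains the time of a long point. Then step $j$ is *long* and uses the first such point. Let $t_j$ be its time and $u'$ its mark, and put $a_j=a(x,Hw(x)u')$.
- Otherwise step $j$ is *short* and $t_j=t_{j-1}+\bar w(x)$. Find the smallest box containing $(j,x)$ whose stack still has an unused point. The step uses the first unused point of this stack. If its label is $x'$, draw $a_j$ given its branch from a maximal coupling of $\pi^*(x)$ and $\pi^*(x')$.

In both cases put $X_j=v_{a_j}(x)$, and let $x_j'$ and $y_j'$ be the label and the value of the point used. After step $N$, continue the chain independently.

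Let $\mathcal F_0$ be generated by $X_0$ and by the times, labels and levels of all short points. Let $\mathcal F_j$ also contain the clock, the points used and the branches chosen up to step $j$. The choice of a short point never involves the branch of an unused point. Hence, given $\mathcal F_j$, the unused branches are independent with laws $\pi^*(\hat x_i)$. By the strong Markov property, the long points after $t_j$ still form an independent Poisson process.

Consequently, step $j$ is long with conditional probability $1-e^{-H\bar w(x)}=Hw(x)$, and $a_j$ has conditional law $(\pi_a(x))_a$. So $(X_j)$ is a Markov chain with kernel $P$ for the filtration $(\mathcal F_j)$.

#### 4.1.2. Quality of the matching

Let $U_j$ be the set of numbers of the short points used during the first $j$ steps.

**Lemma 4.1.** *With overwhelming probability, for all $j\le N$ and all functions $f$ on $Y$,*
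$$|U_j\,\triangle\,\{1,\dots,j\}|\lesssim\sqrt N,\qquad\sum_{i\le N,\ i\text{ short}}|f(X_{i-1})-f(x_i')|\lesssim\sqrt N\,V(f).$$

*Proof.* Let $Q$ be a box of level $l\ge1$. By Lemma A.3, w.o.p. the number of steps with $(j,X_{j-1})\in Q$ is $\lambda_l^2+O(\lambda_l\ln^2N)$. Each is long with conditional probability $O(H)$, and $H\lambda_l^2\ll\lambda_l$. So the same estimate holds for the number of short steps in $Q$.

The labels $\hat x_i$ are independent, with density $1+O(H)$ with respect to $\nu_Y$. The number of points of level at least $l$ in $Q$ is thus binomial, with mean $\lambda_l^2-K\lambda_l+O(\lambda_l)$. W.o.p. it is at most $\lambda_l^2-K\lambda_l/2$, which is less than the number of short steps in $Q$. One of these steps must then use a point of level less than $l$. This can only happen once the stack of $Q$ is empty. Hence every stack of positive level is empty by the end of its window.

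By the binomial bound again, w.o.p. each stack of level $l\ge1$ has $O(K\lambda_l)$ points, and $O(K\sqrt N)$ points $i\le N$ have level $0$. So the $2^l$ stacks of level $l$ sharing a given window, or a given interval, contain $O(K\sqrt N)$ points in all.

A point $i\le j$ outside $U_j$ either has level $0$ or lies in a stack whose window contains $j$. There are $\lesssim\sqrt N$ such points. Since $|U_j|\le j$, the first bound follows. It implies that $\lesssim\sqrt N$ points of level $0$ are used.

Therefore, for each level $l\ge0$ and each interval $I$ of that level, $\lesssim\sqrt N$ steps are served by the stacks of level $l$ over $I$. For these steps both $X_{i-1}$ and $x_i'$ lie in $I$. Summing the oscillations of $f$ over $I$, and then over $l$, gives the second bound. ∎

#### 4.1.3. Upper bound for the approximation error

Let $\mathcal G_N=\{s:N^{10}F(s)\in\mathbb Z\}$. We first fix $s\in\mathcal G_N$ and put $\delta_j=\xi_s(X_j)-\xi_s(y_j')$. The bounds (4.4)–(4.7) below hold w.o.p., simultaneously for all such $s$ and all $j\le N$.

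*Long steps.* At a long step, the chain and the point use the same mark. By (A.2), their laminar lengths differ by at most $2k_0$. Since $\psi_s$ is bounded, $\delta_j\ll1$. Given $\mathcal F_{j-1}$, the variable $\delta_j\mathbf 1_{j\text{ long}}$ therefore has second moment $O(H)$. Its conditional mean is
$$\big(\mu_s-\nu(\mu_s)w\big)(X_{j-1}).$$
This function has integral zero and $BV$ norm $O(mH)$. By (4.1), Lemma A.3 and (4.2),
$$\sum_{i\le j,\ i\text{ long}}\delta_i\lesssim\sqrt{NH}+\sqrt N\,mH\ll N^\eta .\tag{4.4}$$

*Short steps.* Refine the filtration by revealing the type of each step before its outcome. At a short step, $x=X_{j-1}$ and $x'=x_j'$ are then known in advance. We have $\delta_j\ll m$, and its conditional mean is $\mu_s^*(x)-\mu_s^*(x')$.

Extend $\xi_s\circ v_a$ by constants to a function $f_a$ on $Y$. By Lemma A.2, $V(f_a)\ll1$ and $f_a\ll1+\ell_a$. Because the coupling is maximal, the conditional second moment of $\delta_j$ is
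$$\ll\sum_a(\sup\pi_a^*)\,|f_a(x)-f_a(x')|+\sum_a(1+\ell_a)^2\,|\pi_a^*(x)-\pi_a^*(x')| .$$
By Lemma 4.1 and (4.3), these second moments add up to $\lesssim\sqrt N\sigma^2$. The absolute values of the means add up to $\lesssim\sqrt N\,mH$. Now (4.1) and (4.2) give
$$\sum_{i\le j,\ i\text{ short}}\delta_i\lesssim N^{1/4}\sigma+m\lesssim N^\eta .\tag{4.5}$$

*Points used too early or too late.* Let $n$ be an integer with $n-j\lesssim\sqrt N$. We claim that
$$\sum_{i\in U_j}\xi_s(\hat y_i)-\sum_{i\le n}\xi_s(\hat y_i)=\sum_{i\in U_j,\ i>n}\xi_s(\hat y_i)-\sum_{i\notin U_j,\ i\le n}\xi_s(\hat y_i)\lesssim N^\eta .\tag{4.6}$$
By Lemma 4.1, each of the last two sums has $\lesssim\sqrt N$ terms. In the first, taken in the order of the steps, the inclusion of a term is decided before its branch is revealed. In the second, the terms are independent given $\mathcal F_j$. In both cases the terms are $O(m)$, with conditional means $O(mH)$ and conditional variances $O(\sigma^2)$. So (4.1) and (4.2) prove (4.6), simultaneously for all these $n$.

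*The clock.* Given $\mathcal F_{j-1}$, the increment $t_j-t_{j-1}$ is the minimum of $\bar w(X_{j-1})$ and an exponential variable of rate $H$. It is bounded, with mean exactly $w(X_{j-1})$ and variance $O(H)$. By (4.1) and Lemma A.3,
$$t_j-\omega_j\lesssim N^{1/4},\qquad\omega_j-j/\nu(Y)\lesssim\sqrt N .\tag{4.7}$$
Short points arrive at rate $\nu(Y)-H$. So, w.o.p., whenever $|t-t_j|\le\sup\bar w$, the number $n$ of short points up to time $t$ satisfies $n-j\lesssim\sqrt N$.

*Summation.* By (2.2),
$$\mathcal A_j(s)=F(s)\,\omega_j+\sum_{i\le j}\xi_s(X_i)+\phi_s(X_0)-\phi_s(X_j).$$
Say that $t$ *corresponds to* $j$ if $|t-t_j|\le\sup\bar w$ and the long points up to time $t$ are exactly those used during the first $j$ steps. For such a pair, (4.4)–(4.7) give
$$\mathcal A_j(s)-L(s,t)\lesssim N^\eta .\tag{4.8}$$

*Uniformity in $s$.* Let $I=[s',s'']$ join two consecutive points of $\mathcal G_N$. Consider the points of $\Pi$ up to time $2N/\nu(Y)$, of which there are $O(N)$ w.o.p. By Lemma A.2(2) and (4.1), w.o.p. the oscillations of $s\mapsto\psi_s$ over $I$ at these points add up to $\lesssim1$.

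With probability $1-O(N^{-2})$, all these points satisfy $H_{\ell(y)}\ge N^{-3}$. For each of them, the oscillation of $(\ell(y)-u_s)_+$ over $I$ is then
$$\int_{u_{s''}}^{u_{s'}}\mathbf 1_{u<\ell(y)}\,du\le N^3\int_{u_{s''}}^{u_{s'}}\nu(\ell>u)\,du\le N^{-7}.$$
Hence $L(\cdot,t)$ oscillates by $\lesssim1$ on every such $I$. Since $\mathcal A_j$ is nondecreasing, (4.8) extends to all $s$.

*End of the proof of Proposition 4.1.* Since $\nu(Y)<1$, (4.7) shows that $J\le N$, and that $|t_J-N|\le\Delta$ for a deterministic $\Delta\lesssim N^{1/4}$. The sum of $1+\ell(y)$ over the points with time in $[N-\Delta,N+\Delta]$ has mean $O(\Delta)$. By Markov's inequality, with probability $1-O(\ln^{-2}N)$, $L$ varies by $\lesssim N^{1/4}$ on this interval, uniformly in $s$.

As $t_J$ corresponds to $J$, item 1 follows. So does item 2 for $t>t_J$, with $j=j'=J$.

Now let $t\le t_J$. If $t=t_i$ for a long step $i$, then $t$ corresponds to $i$, and the times just before $t$ correspond to $i-1$. Take $j=i-1$ and $j'=i$. Otherwise $t$ corresponds to some $j\le J$, and the jump of $L$ at $t$ is $O(m)$. Take $j'=j$. ∎

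#### 4.1.4. From the chain to the map

Let $(X_j)_{j\in\mathbb Z}$ be the stationary chain with kernel $P$, and change its law by the density $\nu(Y)w(X_{-1})$. Let $\zeta$ be an independent uniform variable on $]0,1[$. Define
$$\Omega_0=\zeta w(X_{-1}),\qquad\Omega_j-\Omega_{j-1}=w(X_{j-1}),\qquad j(t)=\min\{j:\Omega_j>t\}.$$
This is the stationary suspension of the chain under $w$. In particular, the law of $\big((X_{j(t)+i})_{i\in\mathbb Z},\ \Omega_{j(t)}-t\big)$ does not depend on $t$.

We have $j(0)=0$. Given $(X_i)_{i\le0}$ and $\zeta$, the future is a chain with kernel $P$ started at $X_0$, whose law is absolutely continuous. By stationarity, the same holds at $j(t)$ for every fixed $t$.

For $N=2^l$, let block $l$ consist of the offset $\Omega_{j(-2N)}+2N$ and of the path $X_{j(-2N)},\dots,X_{j(-N)}$. Its length $J$ is the first index at which the offset plus $\omega_J$ exceeds $N$. Hence $|\omega_J-N|\le\sup w$.

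For large $l$, Proposition 4.1 gives a joint law for this block and a Poisson process $\Pi_l$ on $]0,N]\times Y$. Under this law, $\Pi_l$ is independent of the offset and of the initial state. For small $l$, take $\Pi_l$ independent of the block. Draw each $\Pi_l$ from its conditional law given block $l$, independently over $l$.

Condition on the chain up to $j(-2N)$, on the offset, and on $(\Pi_{l'})_{l'>l}$. Then $\Pi_l$ is still a Poisson process. So the $\Pi_l$ are independent. Move $\Pi_l$ to the time interval $[N,2N[$ by $t\mapsto2N-t$, and add an independent piece on $]0,1[$. This defines $\Pi$.

Let $0=n_0<n_1<\cdots$ be the visits of the $T$-orbit of $X_0$ to $Y$, and put $S(s,n)=\sum_{0\le k<n}\mathbf 1_{T^kX_0\le s}$. Then $S(s,n_{i+1})-S(s,n_i)=A_s(X_{-i})$.

By the Borel–Cantelli lemma, the conclusions of Proposition 4.1 hold for all large $l$. Because of item 1, item 2 survives the reversal of a block, and the errors of successive blocks add up geometrically. So, almost surely, for every $t$ there are $i\le i'\le i+1$ with
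$$\|S(\cdot,n_i)-L(\cdot,t-)\|+\|S(\cdot,n_{i'})-L(\cdot,t)\|\le\varepsilon(t),\tag{4.9}$$
where $\varepsilon$ is nondecreasing and $\varepsilon(t)=O(t^\eta(\ln t)^C)$. Since $S(1,n)=n$ and $S$ is $1$-Lipschitz in $n$, this gives (2.3) for the orbit of $X_0$.

Now take $t=\tau_n$, so that $L(1,t-)\le n\le L(1,t)$. The strong law of large numbers gives $\tau_n\sim n$. By (4.9) with $s=1$, the integer $n$ is within $\varepsilon(t)$ of some $\bar n\in[n_i,n_{i'}]$. The orbit increases during a laminar phase, so
$$S(s,\bar n)=\min\{S(s,n_{i'}),\ S(s,n_i)+\bar n-n_i\}+O(1).$$
Together with (4.9), this gives (2.4).

Finally, by ergodicity, the law of $X_0$ agrees with $\nu$ on the $T$-invariant sets. The shift-coupling theorem of Aldous and Thorisson (1993) then provides $x$ with law $\nu$ and finite random integers $k,k'$ such that $T^kx=T^{k'}X_0$. Replacing $X_0$ by $x$ changes $R$ by $O(1)$. ∎

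### 4.2. Reduction to a Poisson integral

From now on $\gamma\ge1/2$. Let $\widetilde\Pi$ be the compensated measure. Since $\nu(\xi_s)=0$,
$$L(s,t)=F(s)t+M(u_s,t)+B(s,t),$$
where
$$M(u,t)=\int_{]0,t]\times Y}(\ell-u)_+\,d\widetilde\Pi,\qquad B(s,t)=\int_{]0,t]\times Y}\psi_s\,d\widetilde\Pi .$$
Almost surely,
$$\sup_{t\le2n}\|B(\cdot,t)\|=O(\sqrt{n\ln\ln n}).\tag{4.10}$$
To see this, let $n=2^l$ and apply (4.1) three times.

- On a grid of $F$-mesh $l^{-4}$, it gives (4.10) outside an event of probability $O(l^{-2})$.
- From this grid to $\mathcal G_n$, the increments have variance $O(nl^{-2})$ by Lemma A.2(2). So they are all $O(\sqrt n)$ w.o.p.
- Between consecutive points of $\mathcal G_n$, the oscillations are $O(\ln n)$ w.o.p., as in Section 4.1.3.

The Borel–Cantelli lemma gives (4.10).

Let $\ell^{(k)}$ be the laminar length of the point of $\Pi$ at time $\tau_k$, or $0$ if there is none. Let $d_k=\min(\ell^{(k)},k-L(1,\tau_k-))$. By (2.4) and (4.10), almost surely, uniformly in $s$ and in $k\le n$,
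$$R(s,k)=M(u_s,\tau_k-)-F(s)M(0,\tau_k-)+\Delta_k(s)+O(\sqrt{n\ln\ln n}),\tag{4.11}$$
where $\Delta_k(s)=\min\big(d_k,(\ell^{(k)}-u_s)_+\big)-F(s)d_k$. Also $\max_{k\le n}|\tau_k-k|=o(n)$. Since $F(s)\ll(1+u_s)^{1-p}$,
$$-C(1+\ell^{(k)})^{2-p}\le-F(s)\min(\ell^{(k)},u_s)\le\Delta_k(s)\le\ell^{(k)} .\tag{4.12}$$

To control suprema in $u$, let $M^*(u,t)=\int_{]0,t]\times Y}\ell\,\mathbf 1_{\ell\ge u}\,d\widetilde\Pi$. Then $M$ is an average of $M^*$:
$$M(u,t)=\int_1^\infty M^*(ux,t)\,x^{-2}dx .\tag{4.13}$$
The process $M^*$ has independent increments over disjoint rectangles. By the two-parameter maximal inequality of Cairoli (1970), for convex $\Phi\ge0$,
$$\mathbb E\sup_{u\ge0,\ t\le n}\Phi(M^*(u,t))^2\le16\,\mathbb E\,\Phi(M^*(0,n))^2 .\tag{4.14}$$
Both (4.13) and (4.14) remain true when $\ell$ or the time is restricted to an interval.

### 4.3. Proof of Theorem 3.1

*Step 1: the exceptional phase.* Let $a_n=\sqrt n(\ln n)^{1/3}$. Call a point *$n$-exceptional* if its time is at most $2n$ and $\ell>a_n$. The mean number of such points is $O((\ln n)^{-2/3})$. So there is none with probability tending to $1$. By the Borel–Cantelli lemma, almost surely, for all large powers $n$ of $2$, there is at most one, and it satisfies $\ell\le\sqrt n(\ln n)^{2/3}$.

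If there is one, at time $t^*$, let $E=\{k:\tau_k=t^*\}$. Otherwise let $E$ be empty. The function $L(1,t)-B(1,t)$ is increasing in $t$. So, by (4.10), $E$ is an interval of integers which starts at $L(1,t^*-)+O(\sqrt{n\ln\ln n})$ and ends at $\lfloor L(1,t^*)\rfloor$.

Let $M_n$ be the integral $M$ restricted to $\ell\le a_n$. The compensator of the remaining part is $O(n/a_n)$. Apply (4.11) at $k$ and at the ends of $E\cap[1,k]$, and use (4.12). We obtain, for $k\le n$,
$$R^E(s,k)=M_n(u_s,\tau_k)-F(s)M_n(0,\tau_k)+O(a_n),\qquad R(s,k)\ge R^E(s,k)-O(a_n).\tag{4.15}$$

*Step 2: the Brownian sheet.* For $(\theta,t)\in[-1,1]\times[0,2]$, let
$$\Xi_n(\theta,t)=\int_{]0,nt]\times Y}\ell\,\mathbf 1\{n^{(1-\theta)/2}\le\ell\le a_n\}\,d\widetilde\Pi .$$
We have $\nu(\ell^2\mathbf 1_{\ell\le x})\sim2\kappa\ln x$. Let $\Xi_n(Q)$ be the increment over a fixed rectangle $Q$, and let $|Q|_+$ be the area of $Q\cap\{\theta\ge0\}$. Whenever $\lambda a_n\to0$,
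$$\ln\mathbb Ee^{\lambda\Xi_n(Q)}=\tfrac12\lambda^2\kappa n\ln n\,\big(|Q|_++o(1)\big).\tag{4.16}$$
This applies to $\lambda\asymp(n\ln n)^{-1/2}$ and to $\lambda\asymp b_n^{-1}\ln\ln n$. Let $W$ be a Brownian sheet, and let $\mathcal K'$ be the analogue of $\mathcal K$ for the process $W(\theta_+,t)$ on $[-1,1]\times[0,2]$. We prove three facts.

(a) *The process $\Xi_n/\sqrt{\kappa n\ln n}$ converges in law, for the uniform norm, to $W(\theta_+,t)$.* By (4.16), the increments over the cells of a fixed grid converge. By (4.14) and (4.16), the normalized process oscillates by more than $\varepsilon$ across a given strip of width $\delta$ with probability $O(e^{-\varepsilon^2/(20\delta)})$, for large $n$. Summing over the strips gives asymptotic equicontinuity.

(b) *Almost surely, along the powers of $2$, the distance from $\Xi_n/b_n$ to $\mathcal K'$ tends to $0$.* For small $\delta$, the same strip estimate shows that the oscillations on a grid of mesh $\delta$ exceed $\varepsilon b_n$ with probability $O(\ln^{-2}n)$. The same holds for the supremum over $\{\theta\le0\}$. By (4.16) and the Gärtner–Ellis theorem [Dembo and Zeitouni (1998), Theorem 2.3.6], the vector $(\Xi_n(Q)/b_n)$, indexed by the cells in $\{\theta\ge0\}$, satisfies the large deviation principle with speed $\ln\ln n$ and rate $\sum_Qx_Q^2/|Q|$. This rate is the squared norm of the bilinear interpolation in the reproducing kernel space. It exceeds $1+\varepsilon$ with probability at most $(\ln n)^{-1-\varepsilon+o(1)}$. The Borel–Cantelli lemma gives (b).

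(c) *Almost surely, each $f\in\mathcal K'$ is a limit of $\Xi_n/b_n$ along powers of $2$ without exceptional point.* It suffices to treat a countable dense set of functions $f$ of norm less than $1$. Let $n_k=2^{\lfloor k\ln^2k\rfloor}$, and keep only the points with time in $]2n_{k-1},2n_k]$. Consider the event that none of them is $n_k$-exceptional, and that their contributions to the cell increments of $\Xi_{n_k}/b_{n_k}$ are within $\varepsilon\delta^2$ of the increments of $f$. These events are independent, and the two conditions in each are independent. By the large deviation lower bound, their probabilities are at least $(\ln n_k)^{-\beta}$ for some $\beta<1$ and all large $k$. So infinitely many of them occur. By Step 1, the earlier points are eventually not $n_k$-exceptional. By (b), their contribution is negligible. This proves (c).

*Step 3: conclusion.* We have $1+u_s\asymp s^{-1/2}$. Thus (4.13) expresses $M_n(u_s,nt)$ as an average, with weight $x^{-2}dx$, of values $\Xi_n(\theta,t)$ with $\theta_+=\theta_n(s)+O(\ln(2x)/\ln n)$. Also $M_n(0,nt)=\Xi_n(1,t)$. Finally, $\theta_n(s)\to1$ uniformly on each set where $F(s)$ is bounded below.

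We combine these remarks with (4.15) and the equicontinuity in (a) or (b). Uniformly on $[0,1]^2$,
$$R^E(s,nt)=J_n\Xi_n(s,t)+\text{error}.$$
The error is $o(\sqrt{n\ln n})$ in probability. It is $o(b_n)$ almost surely along the powers of $2$.

By (a) and the Strassen–Dudley coupling theorem, this proves the first assertion of item 1. The second follows because $\sup_s|J_nf(s,1)|\to\sup_\theta|f(\theta,1)|$ for continuous $f$.

Facts (b) and (c) prove item 2 along the powers of $2$. For general $n$, let $\bar n$ be the next power of $2$, and let $E_n$ be the set $E$ attached to $\bar n$. With $\varrho=n/\bar n$, we have $b_n\sim\sqrt\varrho\,b_{\bar n}$ and $\sup_s|\theta_n-\theta_{\bar n}|\to0$. The map $f\mapsto\varrho^{-1/2}f(\theta,\varrho t)$ sends $\mathcal K$ into itself. This completes the proof. ∎

### 4.4. Proof of Theorem 3.2

Here $p<2$. For $x\ge1$,
$$\mathbb P\Big(\sup_{u\ge0,\ t\le n}|M(u,t)|>x\Big)\ll nx^{-p}.\tag{4.17}$$
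Indeed, we may assume that $nx^{-p}$ is small. A point with $\ell>x$ occurs with probability $O(nx^{-p})$, and the compensator of these points is $O(nx^{1-p})\le x/2$. For the part $\ell\le x$, use (4.13), (4.14) and $\nu(\ell^2\mathbf 1_{\ell\le x})\ll x^{2-p}$.

Apply (4.17) on the time interval $[(1-\delta)n,(1+\delta)n]$, and let $\delta\to0$. Since $\tau_n\sim n$, (4.11) and (4.12) give, uniformly in $s$,
$$R(s,n)=M(u_s,n)-F(s)M(0,n)+o_{\mathbb P}(n^\gamma).$$

Next, $u\mapsto n^{-\gamma}M(n^\gamma u,n)$ converges in law to $\mathcal Z$ in $C([0,\infty])$. To see this, note that $n\,\nu(\ell>n^\gamma x)\to\kappa x^{-p}$. So the finitely many points with $\ell>\delta n^\gamma$ converge in law after rescaling, and their compensator converges uniformly in $u$. By (4.13) and (4.14), the supremum of the remaining part has second moment $O(\delta^{2-p})$. The same bound holds for $\mathcal Z$, and shows that it is continuous.

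Hence there are copies $\mathcal Z_n$ of $\mathcal Z$ such that
$$n^{-\gamma}R(s,n)=\mathcal Z_n(u_s/n^\gamma)-F(s)\mathcal Z_n(0)+o_{\mathbb P}(1).$$
We have $u_s\sim\alpha s^{-\gamma}$ at $0$, and $u_s$ is bounded where $F(s)$ is bounded below. Uniform continuity on $[0,\infty]$ now gives both assertions. ∎

### 4.5. Proof of Theorem 3.3

*Item 2.* Suppose that $\sum c_n^{-p}<\infty$. Then, almost surely, for large $n$, every point with time at most $4n$ has $\ell\le c_n$. If $p=2$, Theorem 3.1 and its proof give $\|R(\cdot,n)\|\ll b_n+|E_n|\ll c_n$. If $p<2$, then (4.17) along the powers of $2$, together with Cauchy's condensation test, gives
$$\sup_{u\ge0,\ t\le2n}|M(u,t)|=O(c_n)\quad\text{almost surely}.\tag{4.18}$$
We conclude by (4.11) and (4.12).

Suppose that $\sum c_n^{-p}=\infty$. For every $K$, infinitely many points $(t,y)$ satisfy $\ell(y)>Kc_{\lceil2t\rceil}$. By (2.3) at $t$ and just before $t$,
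$$R(z,L(1,t))-R(z,L(1,t-))=(1-F(z))\,\ell(y)+o(\sqrt t).$$
Since $L(1,t)\le2t$ eventually, the upper limit is infinite.

*Item 1 for $p=2$.* The functions of $\mathcal K$ are bounded by $1$. So Theorem 3.1 and the inequality in (4.15) show that the lower limit is at least $-1$. The choice $f(\theta,t)=-\theta t$ shows that it is at most $-1$.

*Item 1 for $p<2$.* We first check that, almost surely,
$$\sup_{s,\ t\le2n}F(s)\,|M(0,t)-M(u_s,t)|=o(n^\gamma).\tag{4.19}$$
If $u_s\ge n^{\gamma/2}$, then $F(s)\ll n^{-(1-\gamma)/2}$, and (4.18) with $c_n=n^\gamma\ln n$ suffices. If $u\le n^{\gamma/2}$, then $M(0,t)-M(u,t)$ is the compensated integral of $\min(\ell,u)$. It is linear in $u$ between consecutive integers, and its variance is $O(n^{1/2+\gamma})$. By (4.1), it is $O(n^{1/4+\gamma/2}\ln n)=o(n^\gamma)$, uniformly in $u$ and $t$. This proves (4.19).

From (4.11), (4.12), (4.18) and (4.19),
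$$R(s,n)\ge(1-F(s))\,M(u_s,\tau_n-)-o(n^\gamma).\tag{4.20}$$
As $\lambda\downarrow0$,
$$\ln\mathbb Ee^{-\lambda M(0,n)}=n\,\nu(e^{-\lambda\ell}-1+\lambda\ell)\sim n\,\frac{\kappa\,\Gamma(2-p)}{p-1}\,\lambda^p .\tag{4.21}$$
Use (4.13), (4.14) and Markov's inequality, and optimize over $\lambda\asymp(n^{-1}\ln\ln n)^\gamma$. With $p'=p/(p-1)$ and $x>0$, we obtain
$$\mathbb P\Big(\inf_{u\ge0,\ t\le n}M(u,t)\le-xb_n\Big)\le(\ln n)^{-x^{p'}+o(1)}.$$
For $x>1$, this is summable along every geometric sequence. By (4.20), the lower limit is at least $-1$.

For the converse, let $x<1$ and $n_k=2^{\lfloor k\ln^2k\rfloor}$. The variables $M(0,n_k)-M(0,n_{k-1})$ are independent. By (4.21) and the lower bound of the Gärtner–Ellis theorem, obtained by tilting with $\lambda>0$, each is below $-xb_{n_k}$ with probability $(\ln n_k)^{-x^{p'}+o(1)}$. These probabilities are not summable. Also $M(0,n_{k-1})=o(b_{n_k})$ by (4.18). So $M(0,n_k)\le-(x+o(1))b_{n_k}$ infinitely often.

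By (2.3), (4.10) and (4.19), for fixed $s>0$,
$$R(s,L(1,n_k))=(1-F(s))\,M(0,n_k)+o(b_{n_k}).$$
Since $L(1,n_k)\sim n_k$, it remains to let $s\to0$ and $x\to1$. ∎

## Appendix

### A.1. Properties of the induced map

**Lemma A.1.**

1. *We have $z_k\sim(\alpha/k)^p$, and $H_k=\nu(D_k)\sim\kappa k^{-p}$ with $\kappa>0$.*
2. *Each $v_a$ is monotone on an interval, boundedly many branches share a value of $\ell_a$, and $\|\pi_a\|_{BV}\ll(1+\ell_a)^{-p-1}$.*
3. *There are an integer $r\ge1$ and $\varrho<1$ such that*
$$\Big\|\frac1r\sum_{i<r}P^{k+i}f-\nu_Y(f)\Big\|_{BV}\ll\varrho^k\|f\|_{BV}.\tag{A.1}$$
4. *The function $w$ exists, has bounded variation, and satisfies $\nu(w)=1$. For some $k_0$,*
$$wH_{k+k_0}\le q_k\le wH_{k-k_0}\qquad(k>k_0).\tag{A.2}$$

*Proof.* From $Tx-x\sim x^{1+\gamma}/(\alpha\gamma)$ we get $z_{k+1}^{-\gamma}-z_k^{-\gamma}\to1/\alpha$. Hence $z_k\sim(\alpha/k)^p$ and $|D_k|\asymp k^{-p-1}$.

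The variation of $\ln T'$ on $D_k$ is $\ll|D_k|z_k^{\gamma-1}\ll k^{-2}$. The functions $\rho_k=(v^k)'/|D_k|$ have integral $1$ on $D_0$, and $V(\ln\rho_j-\ln\rho_k)\ll1/k$ for $j\ge k$. So $\rho_k=\rho\,(1+O(1/k))$ for a probability density $\rho$ on $D_0$. Moreover, $\ln\rho$ and the $\ln\rho_k$ are bounded in $BV$.

There are finitely many branches with $\ell_a=0$. Those with $\ell_a=k\ge1$ are the maps $T_i^{-1}\circ v^k$ on $D_0$, where $i\ge1$ runs over the set $\mathcal I$ of indices such that $0$ is in the image of $T_i$. This set is nonempty, since $\nu$ is invariant and charges $[0,z]$. On the domain of $v_a$, we thus have $\|v_a'\|_{BV}\ll(1+\ell_a)^{-p-1}$. Also $\inf|G'|>1$.

The theorem of Rychlik (1983) therefore applies to $G$. It states that the invariant densities have bounded variation, and that the transfer operator is quasi-compact on $BV$, with a peripheral spectrum made of finitely many semisimple roots of unity. Since $\nu_Y$ is ergodic and $h$ is bounded below on $Y$, this gives item 3. Item 2 follows from the formula $\pi_a=|v_a'|\,h\circ v_a/h$ on the domain of $v_a$. Also $w=\rho\mathbf 1_{D_0}/h$ has bounded variation, and $\nu(w)=1$.

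On $]0,z]$, put $g=\sum_{i\in\mathcal I}|(T_i^{-1})'|\,h\circ T_i^{-1}$. It has bounded variation and is bounded below. By invariance,
$$\nu(D_k)-\nu(D_{k+1})=\nu(\ell=k)=\int_{D_k}g\asymp k^{-p-1}.\tag{A.3}$$
Thus $H_k=\nu(D_k)=\int_0^{z_{k-1}}g$. This proves item 1, with $\kappa=g(0+)\alpha^p$.

For $x\in D_0$,
$$h(x)q_k(x)=\sum_{j\ge k}g(v^jx)\,|D_j|\,\rho_j(x).$$
Replacing $\rho_j$ by $\rho$ costs $O(H_k/k)$. Replacing $g(v^jx)|D_j|$ by $\int_{D_j}g$ costs $O(V(g)\sup_{j\ge k}|D_j|)$. Hence $q_k-wH_k\ll wk^{-p-1}$ on $D_0$. Outside $D_0$, both $q_k$ and $w$ vanish. Together with (A.3), this gives (A.2) for $k_0$ large enough. ∎

### A.2. Properties of the functions $\xi_s$

**Lemma A.2.**

1. *The functions $\phi_s$ exist and are bounded in $BV$. We have $P\xi_s=0$, and $V(\xi_s\circ v_a)\ll1$ uniformly in $s$ and $a$.*
2. *We have $u_{z_k}=k$ and $\psi_s\ll1$. For $s'<s''$,*
$$\nu\Big(\sup_{s'\le s\le s''}|\psi_s-\psi_{s'}|\Big)\ll\big(F(s'')-F(s')\big)^{1/2}.$$

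*Proof.* The laminar phase following $v_ax$ visits $v^{\ell_a}x,\dots,vx$. So
$$A_s(v_ax)=\mathbf 1_{v_ax\le s}+\sum_{k=1}^{\ell_a}\mathbf 1_{v^kx\le s}.\tag{A.4}$$
Since $v^kx\in D_k$, at most one term of the sum depends on $x$. Hence $V(A_s\circ v_a)\le2$. By Lemma A.1(2) and $p>1$, the functions $f_s=PA_s-F(s)w$ are bounded in $BV$. They have integral zero.

By (A.1), the averages $\phi_s^{(n)}=r^{-1}\sum_{i<r}\sum_{k<n+i}P^kf_s$ converge in $BV$ at rate $\varrho^n$. The limit $\phi_s$ solves $\phi_s-P\phi_s=f_s$. This proves item 1.

Each $\phi_s^{(n)}(x)$ is right-continuous in $s$. So, outside a single null set of points $x$, the convergence is uniform in $s$. We use this version of $\phi_s$.

Next, $\nu((\ell-k)_+)=\sum_{j>k}\nu(D_j)=F(z_k)$, so $u_{z_k}=k$. Then (A.4) shows that $\psi_s$ is bounded.

Put $\delta=F(s'')-F(s')$. The families $A_s$, $(\ell-u_s)_+$, $P^kA_s$ and $F(s)P^kw$ are nondecreasing in $s$. Their integrals increase by at most $\delta$ on $[s',s'']$. Replacing $\phi_s$ by $\phi_s^{(n)}$, we bound the integral in item 2 by $C(n\delta+\varrho^n)$. Take $n=\lceil\delta^{-1/2}\rceil$. ∎

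### A.3. A deviation inequality

**Lemma A.3.** *Let $(X_j)$ be a Markov chain with kernel $P$ and absolutely continuous initial law. Let $\|f\|_{BV}\le1$, and let $I\subset\{0,\dots,N\}$ be an interval. With overwhelming probability,*
$$\sum_{j\in I}\big(f(X_j)-\nu_Y(f)\big)\ll\Big(1+\sqrt{|I|\,\nu_Y(|f|)}\Big)\ln^2N .$$

*Proof.* Choose a multiple $n\ll\ln N$ of $r$ with $\varrho^n\le N^{-2}$. Discard $O(n)$ terms at the ends of $I$, and form groups of $r$ consecutive terms. Distribute the groups into $O(n)$ arithmetic progressions, within which they are at least $n$ steps apart.

Apply (A.1) to $f$ and to $|f|$. Given the chain up to $n$ steps before a group, the sum of $f$ over this group has mean $r\nu_Y(f)+O(N^{-2})$ and second moment $O(\nu_Y(|f|)+N^{-2})$. Apply (4.1) to each progression and add the bounds. ∎
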